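\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}

\title[Diagonal Pad\'e approximants of Gaussian series]
{On the convergence of diagonal Pad\'e approximants of Gaussian power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Baker--Gammel--Wills conjecture, which is false in general, holds almost surely for $f(z)=\sum_{j\ge0}a_jz^j$ when $(a_j)$ is a stationary complex Gaussian sequence with a spectral density bounded away from zero. That is, a subsequence of the diagonal Pad\'e approximants converges to $f$ locally uniformly in the unit disc. This remains true when any function in $H^2$ is added to $f$. The main estimate holds for every spectral measure with infinite support: the expected number of poles of the $[n,n]$-approximant in $|z|\le r$ is at most $C/(1-r)$, with $C$ universal. Hence the poles cluster at distance $O(1/n)$ from the unit circle, and not at the distance $\log n/n$ conjectured by Bessis and Perotti. For independent coefficients both results are sharp: we find the Lorentzian tail of the radial distribution of the poles, and show that almost surely the full diagonal sequence converges uniformly on no open subset of the disc.
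\end{abstract}

\maketitle

\section{Introduction}

Given a power series $f(z)=\sum_{j\geq 0} a_jz^j$, its $[m,n]$-Pad\'e approximant is the quotient $P/Q$ of polynomials of degrees at most $m$ and $n$, with $Q\not\equiv0$, for which
\begin{equation}
Q(z)f(z)-P(z)=O(z^{m+n+1}).
\end{equation}
We study the diagonal approximants $\mathfrak P_n=P_n/Q_n$, where $m=n$, for random coefficients, and ask whether they converge to $f$ in the unit disc $\D$. The obstruction comes from spurious poles, that is, poles of $\mathfrak P_n$ at points where $f$ is holomorphic. Since the experiments of Froissart \cite{Fro} it has been known that noise in the coefficients produces many such poles, most of them near the unit circle $\T$.

Baker, Gammel and Wills \cite{BGW} conjectured that for every $f$ meromorphic in $\D$ some subsequence of $(\mathfrak P_n)$ converges locally uniformly away from the poles of $f$. Lubinsky \cite{Lub03} disproved this, and Buslaev \cite{Bus} gave a holomorphic counterexample. Our main result, Theorem \ref{thm:BGW}, is that the conjecture is true with probability one:

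\smallskip
\emph{If $(a_j)$ is a stationary complex Gaussian sequence with a spectral density bounded away from zero, then almost surely a subsequence of $(\mathfrak P_n)$ converges to $f$ locally uniformly in $\D$.}
\smallskip

\noindent The same holds for $F+f$ with any $F\in H^2$. Thus every function in $H^2$ satisfies the conjecture once white noise of any positive intensity is added to its coefficients. For white noise $\T$ is a natural boundary, so the potential theory of Stahl \cite{Sta} does not apply. The closest results we know are deterministic. Lubinsky and Saff \cite{LS} proved the conjecture for the partial theta function, whose approximants are explicit, and Lubinsky \cite{Lub85} proved it for a set of entire functions of the second category.

The proof rests on a non-asymptotic estimate. Let $N_n(r)$ be the number of poles of $\mathfrak P_n$ in $|z|\le r$. Theorem \ref{thm:poles} states that for \emph{every} spectral measure with infinite support,
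\begin{equation}\label{eq:intro}
\E N_n(r)\le \frac{C}{1-r},\qquad n\ge1,\quad 0<r<1,
\end{equation}
with $C$ universal. The same bound holds for all $m\ge n-1$, and on average at most a fraction $C/t$ of the poles lie farther than $t/n$ from $\T$.

Our starting point was the work of Dostoglou and Valettas \cite{DV}. For a large class of independent coefficients, they prove clustering of the zeros when $m\gtrsim n\log n$, and clustering of the poles along subsequences when $m$ is fixed. Neither range contains the diagonal. For complex white noise, Barone \cite{Bar} studied the mean density of the poles, its circular symmetry, and its concentration on $\T$. Bessis and Perotti \cite{BP} observed a Lorentzian radial profile for many kinds of noise, and conjectured that its width is of order $\log n/n$. By \eqref{eq:intro} the width is $O(1/n)$ for all stationary complex Gaussian noise.

To prove \eqref{eq:intro} we regard the expected logarithm of a Hankel determinant as a function of the spectral measure. It is convex in the logarithm of the weight, for the same reason as the Ronkin function of a polynomial \cite{PR}. Let $\Omega$ be the supremum of certain of its second differences. Convexity bounds, in terms of $\Omega$, the probability that a determinant vanishes under a small change of the weight. When no determinant vanishes, a form of Fay's identity \cite{Fay} yields a function with two omitted values, and Schottky's theorem applies. The result is $\Omega\le 2\log(1+\Omega)+C$, which bounds $\Omega$. The boundedly many poles that remain in a compact set are then reflected out of the disc one at a time. This is done by Blaschke factors, which preserve the Gaussian law and act on the denominators as in Uvarov's formulas \cite{Uva}. A zero--one law finishes the proof.

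For white noise, Theorem \ref{thm:white} shows that both results are sharp. We find $\E N_n(r)\sim r^2/(2(1-r^2))$ for $r\ge1/2$ with $n(1-r)\gg\log^{15}n$. This gives the Lorentzian tail observed in \cite{BP} together with its constant, and it is half the expected number of zeros of $f$, cf.\ \cite{PV}. We also show that the poles of $(\mathfrak P_n)$ are almost surely dense in $\D$, even along any prescribed subsequence. The proof combines Gaussian integration by parts with the Virasoro identities for Hankel determinants \cite{AvM}, in the spirit of Johansson's proof of the strong Szeg\H o theorem \cite{Joh}.

Section \ref{sec:prelim} collects formulas and probabilistic preliminaries. Section \ref{sec:poles} proves \eqref{eq:intro}, Section \ref{sec:conv} proves convergence, and Section \ref{sec:white} treats white noise. An invertibility estimate is proved in the Appendix. The invariance of the complex Gaussian law under unimodular filters is used throughout, and we make no claim for real or non-Gaussian coefficients. The letters $C,c$ denote positive constants that may change from line to line. They are universal in Section \ref{sec:poles}, and may depend on the spectral measure in Section \ref{sec:conv}.

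\section{Pad\'e, Hankel, and Schottky}\label{sec:prelim}

Throughout, $\mu$ is a finite positive measure on $\T$ with infinite support, and $(a_j)_{j\in\mathbb Z}$ is a centered Gaussian sequence with
\[
\E\, a_j\overline{a_k}=\int_\T y^{j-k}\,d\mu(y),\qquad \E\, a_ja_k=0 .
\]
White noise is the case where $\mu$ is the normalized Lebesgue measure $\Leb$. We put $f(z)=\sum_{j\ge0}a_jz^j$.

\subsection{Pad\'e approximants and Hankel determinants}

Let $\cA$ be the set of functions holomorphic near $\T$, and let $\cA^\times$ consist of those with no zero on $\T$. Write $\tilde p(y)=\overline{p(1/\bar y)}$, so that $\tilde p=\bar p$ on $\T$. Almost surely $a_j=O(1+|j|)$, so we may define
\[
\Lambda(p)=\sum_j p_ja_{j+1}\qquad\text{for all } p(y)=\sum_jp_jy^j\in\cA .
\]
Then $\E\,\Lambda(p)\overline{\Lambda(q)}=\int p\bar q\,d\mu$. For $g\in\cA$ set
\begin{equation}\label{eq:heine}
H_n[g]=\big(\Lambda(gy^{i+j})\big)_{0\le i,j<n},\qquad
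\tau_n[g]=\det H_n[g]=\frac1{n!}\Lambda^{\otimes n}\Big(\Delta^2\prod_{i=1}^ng(y_i)\Big),
\end{equation}
where $\Delta=\prod_{i<j}(y_i-y_j)$. Put $\tau_n=\tau_n[1]$ and $\tau_0=1$. For fixed $g\in\cA^\times$ the Gaussian vector $(\Lambda(gy^j))_{0\le j\le2n-2}$ is non-degenerate. Hence $\tau_n[g]\ne0$ almost surely, and $\log|\tau_n[g]|$ has all moments.

The following formulas are classical, see \cite{Sze, BDS}. They are algebraic and hold for any linear functional whose Hankel determinants do not vanish. Let $\pi_n$ be the monic polynomial of degree $n$ with $\Lambda(\pi_ny^j)=0$ for $0\le j<n$. Then, for $x\notin\T$,
\[
\pi_n(x)=\frac{\tau_n[x-y]}{\tau_n},\qquad
C_n(x):=\Lambda\Big(\frac{\pi_n(y)}{x-y}\Big)=\frac{\tau_{n+1}[(x-y)^{-1}]}{\tau_n},\qquad
h_n:=\Lambda(y^n\pi_n)=\frac{\tau_{n+1}}{\tau_n}.
\]
For $n\ge1$ both $\pi_n$ and $C_n$ satisfy a recurrence $u_{n+1}=(x-\alpha_n)u_n-\beta_nu_{n-1}$, with $\beta_n=h_n/h_{n-1}$, and
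\begin{equation}\label{eq:wronski}
\pi_nC_{n-1}-\pi_{n-1}C_n=h_{n-1}.
\end{equation}
In the variable $z=1/x\in\D$ define
\[
Q_n(z)=z^n\pi_n(1/z)=\frac{\tau_n[1-zy]}{\tau_n},\qquad
R_n(z)=\frac{C_n(1/z)}{h_nz^{n+1}}=\frac{\tau_{n+1}[(1-zy)^{-1}]}{\tau_{n+1}} .
\]
Both equal $1$ at the origin. The orthogonality relations for $\pi_n$ are the Pad\'e equations, so $Q_n$ is the denominator of $\mathfrak P_n$ and
\begin{equation}\label{eq:error}
f(z)-\mathfrak P_n(z)=\frac{z^{2n+1}}{Q_n(z)}\,\Lambda\Big(\frac{y^n\pi_n(y)}{1-zy}\Big).
\end{equation}
The polynomials $P_n$ and $Q_n$ are coprime, since cancelling a common factor would give a second normalized solution of those equations. So $N_n(r)$ counts the zeros of $Q_n$ in $|z|\le r$. By \eqref{eq:wronski} and the recurrence,
\begin{equation}\label{eq:A}
A_n:=Q_nR_{n-1}=1+\beta_nz^2Q_{n-1}R_n,\qquad (1-\alpha_nz)Q_nR_n=A_{n+1}+A_n-1 .
\end{equation}
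We shall also use
\[
M_n(x)=\beta_n\frac{\pi_{n-1}(x)}{\pi_n(x)},\qquad \widehat M_n(x)=\beta_n\frac{C_{n-1}(x)}{C_n(x)},
\]
\[
\omega_n=\frac{\pi_n(0)}{C_n(0)}=-\frac{\tau_n[y]}{\tau_{n+1}[1/y]},\qquad
\gamma_n=\frac{\pi_n(0)C_n(0)}{h_n}=-\frac{\tau_n[y]\,\tau_{n+1}[1/y]}{\tau_n\tau_{n+1}} .
\]
From \eqref{eq:A} and \eqref{eq:wronski},
\begin{equation}\label{eq:M}
M_n(1/z)=\frac{A_n(z)-1}{z\,Q_n(z)R_n(z)},\qquad \frac1{\gamma_n}=\widehat M_n(0)-M_n(0).
\end{equation}

For $z,w\in\D$ let $e_{z,w}(y)=(1-zy)/(1-wy)$. The next lemma is a case of Fay's identity.

\begin{lemma}\label{lem:fay}
Let $w_1\ne w_2$ be in $\D$, and let $\lambda$ be such that $z_i=w_i+\lambda(w_2-w_1)\in\D$ for $i=1,2$. With $e_{ij}=e_{z_i,w_j}$ and $g\in\cA^\times$,
\[
\tau_n[ge_{11}e_{22}]\,\tau_n[g]=(1-\lambda^2)\,\tau_n[ge_{11}]\,\tau_n[ge_{22}]+\lambda^2\,\tau_n[ge_{12}]\,\tau_n[ge_{21}].
\]
\end{lemma}

\begin{proof}
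Let $g_0=g/((1-w_1y)(1-w_2y))$ and $[z,z']=(z-z')\,\tau_n[g_0(1-zy)(1-z'y)]$. By Christoffel's formula for the functional $\Lambda(g_0\,\cdot)$, there are polynomials $u,v$ with $[z,z']=u(z)v(z')-u(z')v(z)$. Therefore
\[
[z_1,z_2][w_1,w_2]-[z_1,w_1][z_2,w_2]+[z_1,w_2][z_2,w_1]=0 .
\]
Divide by $(w_2-w_1)^2$.
\end{proof}

\subsection{Random Hankel determinants}

The law of $\Lambda$ has two symmetries. First, comparing covariances shows that
\begin{equation}\label{eq:invariance}
\Lambda(B\,\cdot)\text{ has the same law as }\Lambda\qquad\text{if $B\in\cA$ and $|B|=1$ on $\T$.}
\end{equation}
Second, the reversed sequence $a^\sharp_j=a_{2n+1-j}$ has the law of $(\overline{a_j})$. Reversing the order of rows and columns gives $\tau_n^\sharp[g]=\tau_n[y\,g(1/y)]$ and $\tau^\sharp_{n+1}[g]=\tau_{n+1}[y^{-1}g(1/y)]$. Hence
\begin{equation}\label{eq:reversal}
Q_n^\sharp(z)=\frac{\pi_n(z)}{\pi_n(0)},\qquad h_n^\sharp=-\frac1{\omega_n},\qquad \gamma_n^\sharp=\frac1{\gamma_n}.
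\end{equation}

For $g\in\cA^\times$ let $U_n(g)=\E\log|\tau_n[g]|$.

\begin{lemma}[convexity]\label{lem:convex}
The quantity $U_n(g)$ is a non-decreasing function of the covariance matrix of $(\Lambda(gy^j))_{0\le j\le 2n-2}$. The function $k\mapsto U_n(ge^k)$ is convex on $\cA$, and it is $n$-Lipschitz for the supremum norm on $\T$.
\end{lemma}

\begin{proof}
Increasing the covariance of a vector $b$ amounts to adding an independent Gaussian vector $b'$, which has the same law as $e^{i\theta}b'$. The mean over $\theta$ of $\log|\det(b_{i+j}+e^{i\theta}b'_{i+j})|$ is at least $\log|\det(b_{i+j})|$. This proves monotonicity. The Lipschitz bound follows, since $U_n(cg)=U_n(g)+n\log|c|$.

It remains to show that $s\mapsto U_n(ge^{sk})$ is convex on $\mathbb R$ for all $g$ and $k$. By \eqref{eq:invariance} we may replace $k$ by $(k+\tilde k)/2$, and so assume that $k$ is real on $\T$. For complex $s$ the function is then subharmonic and, by \eqref{eq:invariance}, independent of $\operatorname{Im}s$. Such a function is convex.
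\end{proof}

The next estimate is proved in Appendix \ref{app}.

\begin{proposition}[invertibility]\label{prop:inv}
If $|g|^2\mu\ge\sigma^2\Leb$, then $\E\|H_n[g]^{-1}\|^{3/2}\le Cn^3\sigma^{-3/2}$.
\end{proposition}

The lower coefficients of $\pi_n$ form the vector $-H_n[1]^{-1}(a_{n+1},\dots,a_{2n})^T$. So if $\mu\ge c\,\Leb$, H\"older's inequality gives
\begin{equation}\label{eq:poly}
\E\max_\T|Q_n|+\E|h_n|\le n^C,\qquad n\ge2.
\end{equation}

\subsection{Omitted values}

Schottky's theorem \cite[Ch.~XII]{Con} states that a holomorphic function on $\D$ which omits $0$ and $1$ is bounded on $|\lambda|\le1/2$ in terms of its value at the origin.

\begin{lemma}\label{lem:schottky}
Let $\Phi$ be holomorphic and zero-free in $|\lambda|<\rho$. If $\Phi$ takes the value $1$ at the origin and nowhere else, then $|\Phi''(0)|\le C\rho^{-2}$.
\end{lemma}

\begin{proof}
The square root of $\Phi$ that equals $-1$ at the origin omits $0$ and $1$. So $|\Phi|\le C$ on $|\lambda|\le\rho/2$, and Cauchy's estimate applies.
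\end{proof}

\section{Non-asymptotic clustering of poles}\label{sec:poles}

In this section $\mu$ is arbitrary. For $g\in\cA^\times$ and $z,w\in\D$ put
\[
A_n^g(z,w)=\frac{\tau_n[g\,e_{z,w}]\;\tau_n[g/e_{z,w}]}{\tau_n[g]^2},\qquad
\Theta(z,w)=\frac{|z-w|}{\min(1-|z|,1-|w|)} .
\]
The ratio $A_n^g$ is holomorphic in $z$ and equals $1$ at $z=w$. Also $A_n^1(z,0)=A_n(z)$.

\begin{theorem}[Bound on the determinant ratio]\label{thm:ratio}
For all $\mu$, $n$, $g$, $z$, $w$ and all $T>0$,
\begin{equation}\label{eq:tail}
\Prob\big(|A_n^g(z,w)|>T\big)\le C\,(1+\Theta(z,w))\,T^{-1/2}.
\end{equation}
Moreover, for $0<\theta<1$, the function $z\mapsto\tau_n[g\,e_{z,w}]$ has a zero in $|z-w|\le\theta(1-|w|)$ with probability at most $C\theta$.
\end{theorem}

\begin{proof}
Fix $\mu$ and $n$. For $k\in\cA$ let
\[
V(k)=\sup_{g\in\cA^\times}\big[U_n(ge^k)+U_n(ge^{-k})-2U_n(g)\big].
\]
By Lemma \ref{lem:convex}, $V$ is even, convex and $2n$-Lipschitz, and $V(0)=0$. Let $\kappa_{z,w}$ be the branch of $\log e_{z,w}$ that vanishes at $y=0$, and set
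\[
\Omega=\sup\big\{V(\kappa_{z,w}):\ w\in\D,\ |z-w|\le\tfrac12(1-|w|)\big\}.
\]
For these pairs $|\kappa_{z,w}|\le\log2$ on $\T$, so $\Omega$ is finite. We shall prove both assertions with an extra factor $1+\Omega$, and then bound $\Omega$.

\smallskip
\noindent\emph{Step 1: small displacements.} Let $|z-w|\le\theta(1-|w|)$ with $\theta\le1/16$. The function $z'\mapsto\kappa_{z',w}$ is holomorphic and vanishes at $w$. Subtracting the mean value formula from the Poisson formula on the circle $|z'-w|=\frac12(1-|w|)$ gives
\[
\kappa_{z,w}=\int\kappa_{z',w}\,d\nu(z'),
\]
where $\nu$ is a real signed measure of total variation at most $8\theta$. Since $V$ is even and convex with $V(0)=0$, we get $V(2\kappa_{z,w})\le16\theta\Omega$. By convexity again,
\begin{equation}\label{eq:small}
V(k)\le16\,\theta\,\Omega\qquad\text{if $k$ is one such function $\kappa_{z,w}$, or a sum of two.}
\end{equation}

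Now let $k_\lambda\in\cA$ depend holomorphically on $\lambda$ near $|\lambda|\le2\rho$, with $k_0=0$. Apply Jensen's formula to $\tau_n[ge^{k_\lambda}]\,\tau_n[ge^{-k_\lambda}]$ and take expectations. For every $g\in\cA^\times$ this yields
\begin{equation}\label{eq:jensen}
\Prob\big(\tau_n[ge^{k_\lambda}]=0\text{ for some }|\lambda|\le\rho\big)\le\frac1{\log2}\,\max_{|\lambda|=2\rho}V(k_\lambda).
\end{equation}
Together with \eqref{eq:small}, this proves the second assertion with the bound $C(1+\Omega)\theta$.

\smallskip
\noindent\emph{Step 2: omitted values.} Let $z\ne w$, $\Theta=\Theta(z,w)$ and $0<\rho\le1/(32(1+\Theta))$. Apply Lemma \ref{lem:fay} with $w_1=w$ and $w_2=z$. Five of the determinants there depend on $\lambda$. Each has the form $\tau_n[g_1e^{k_\lambda}]$, where $g_1\in\cA^\times$ does not depend on $\lambda$ and $k_\lambda$ is $\kappa_{z_1,w_1}$, $\kappa_{z_2,w_2}$ or their sum. By \eqref{eq:small} with $\theta=2\rho\Theta$ and by \eqref{eq:jensen}, none of the five vanishes in $|\lambda|\le\rho$, except on an event of probability at most $C\rho\Theta\Omega$. Off that event, the function
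\[
\Phi(\lambda)=\frac{\tau_n[ge_{11}e_{22}]\,\tau_n[g]}{(1-\lambda^2)\,\tau_n[ge_{11}]\,\tau_n[ge_{22}]}
=1+\frac{\lambda^2}{1-\lambda^2}\cdot\frac{\tau_n[ge_{12}]\,\tau_n[ge_{21}]}{\tau_n[ge_{11}]\,\tau_n[ge_{22}]}
\]
satisfies the hypotheses of Lemma \ref{lem:schottky}. Since $\Phi''(0)=2A_n^g(z,w)$, we obtain
\[
\Prob\big(|A_n^g(z,w)|>C\rho^{-2}\big)\le C\rho\,\Theta\,\Omega .
\]
Choosing $C\rho^{-2}=T$ gives
\begin{equation}\label{eq:tailOmega}
\Prob\big(|A_n^g(z,w)|>T\big)\le C(1+\Theta)(1+\Omega)\,T^{-1/2}.
\end{equation}
If this value of $\rho$ is too large to be allowed, then $T\le C(1+\Theta)^2$ and \eqref{eq:tailOmega} is trivial.

\smallskip
\noindent\emph{Step 3: the bound on $\Omega$.} Let $|z-w|\le\frac12(1-|w|)$, so that $\Theta\le1$. Integrating \eqref{eq:tailOmega}, we find
\[
U_n(ge^{\kappa_{z,w}})+U_n(ge^{-\kappa_{z,w}})-2U_n(g)=\E\log|A_n^g(z,w)|\le2\log(1+\Omega)+C .
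\]
The supremum over $g$, $z$ and $w$ gives $\Omega\le2\log(1+\Omega)+C$. As $\Omega$ is finite, it is bounded by a universal constant.
\end{proof}

\begin{theorem}[Number of spurious poles]\label{thm:poles}
Let $\mu$ be any spectral measure with infinite support, and let $n\ge1$ and $m\ge n-1$. The poles of the $[m,n]$-Pad\'e approximant of $f$ have the following properties, with $C$ universal.
\begin{enumerate}
\item For $w\in\D$, the number $X_w$ of poles in $|z-w|\le\frac14(1-|w|)$ satisfies $\E\,2^{X_w/4}\le C$.
\item For $0<r<1$, the expected number of poles in $|z|\le r$ is at most $C/(1-r)$.
\item For $0<t\le n$, the expected number of poles with $\big|\log|z|\big|\ge t/n$ is at most $Cn/t$.
\end{enumerate}
\end{theorem}

\begin{proof}
The denominator is determined by $a_{m-n+1},\dots,a_{m+n}$. By stationarity it has the law of $Q_n$, so we take $m=n$. Let $g=1-wy$. Then $A_n^g(z,w)$ is $Q_n(z)$ times a holomorphic function of $z$. By Jensen's formula and Jensen's inequality, $2^{X_w/4}$ is at most the mean of $|A_n^g(z,w)|^{1/4}$ over $|z-w|=\frac12(1-|w|)$. So (1) follows from \eqref{eq:tail}.

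The disc $|z|\le r$ is covered by $C/(1-r)$ discs of the type in (1), which gives (2). By \eqref{eq:reversal} the law of the zero set of $Q_n$ is invariant under $z\mapsto1/\bar z$, so (2) implies (3).
\end{proof}

\begin{remark}
A Lorentzian radial profile of width $W$ places half of the poles at distance more than $W$ from $\T$. Part (3) therefore forces $W=O(1/n)$, and excludes the law $W\asymp\log n/n$ of \cite[(17)]{BP} for complex Gaussian noise of any colour.
\end{remark}

We record the consequences that are needed in the next section.

\begin{corollary}\label{cor:tight}
For each $r<1$, the following sequences of random variables are tight:
\[
\max_{|z|\le r}|A_n|,\qquad \max_{|z|\le r}|Q_nR_n|,\qquad M_n(0),\qquad \widehat M_n(0),\qquad \gamma_n .
\]
Moreover, $\Prob(N_n(\theta)\ge1)\le C\theta$ for $0<\theta<1$.
\end{corollary}

\begin{proof}
The last claim is the second part of Theorem \ref{thm:ratio} with $g=1$ and $w=0$. Since $|A_n|^{1/4}$ is subharmonic, \eqref{eq:tail} bounds $\E\max_{|z|\le r}|A_n|^{1/4}$ uniformly in $n$.

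By \eqref{eq:A}, $\beta_n=A_n''(0)/2$ is tight. If $|\alpha_n|>2$, then $1/\alpha_n$ is a zero of $A_{n+1}+A_n-1$. This function equals $1$ at the origin and its maximum on $|z|\le1/2$ is tight, so $\alpha_n$ is tight. Fix $r<r_1<r_2<1$. On one of the circles $|z|=r_i$ we have $|1-\alpha_nz|\ge(r_2-r_1)/2$. So \eqref{eq:A} and the maximum principle show that $\max_{|z|\le r}|Q_nR_n|$ is tight.

By the recurrence, the numbers $M_n(0)$ and $\pi_{n+1}(0)/\pi_n(0)$ have sum $-\alpha_n$. Their product is $\tau_{n+1}[y]\tau_{n-1}[y]/\tau_n[y]^2$, which has the law of $\beta_n$ by \eqref{eq:invariance}. Hence $M_n(0)$ is tight. Likewise $\widehat M_n(0)$ and $C_{n+1}(0)/C_n(0)$ have sum $-\alpha_n$ and product $\tau_{n+2}[1/y]\tau_n[1/y]/\tau_{n+1}[1/y]^2$, which has the law of $\beta_{n+1}$. Hence $\widehat M_n(0)$ is tight. Finally $1/\gamma_n$ is tight by \eqref{eq:M}, and $|\gamma_n|$ has the same law as $1/|\gamma_n|$ by \eqref{eq:reversal}.
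\end{proof}

\section{Almost sure convergence}\label{sec:conv}

In this section $\mu$ is absolutely continuous, with density bounded below by a positive constant. We first show that a Blaschke factor can remove a pole. It follows that a given disc is free of poles with probability bounded below, for infinitely many $n$. A zero--one law then makes the conclusion almost sure. The influence of the first coefficients of $f$ on $Q_n$ is measured by $\omega_n$, so we keep track of this quantity at each step.

\subsection{Removing a pole}

Fix $0<r'<r<1$ and let $r''=(r+r')/2$. For $T>1$ let $\mathcal G_n(T)$ be the event that
\[
\max_{|z|\le r}|A_n|\le T,\qquad \max_{|z|\le r}|Q_nR_n|\le T,\qquad |M_n(0)|\le T,\qquad |\widehat M_n(0)|\le T,\qquad N_n(1/T)=0 .
\]
By Corollary \ref{cor:tight}, $\Prob(\mathcal G_n(T))\to1$ as $T\to\infty$, uniformly in $n$.

The holomorphic functions on $|z|<r$ that are bounded by $T$ and equal $1$ at the origin form a compact family. So each of them is bounded below in modulus, by a constant depending only on $T,r,r'$, on some circle $|z|=\rho$ with $r''<\rho<r$. In view of \eqref{eq:M}, on $\mathcal G_n(T)$
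\begin{equation}\label{eq:circle}
\text{there is $\rho\in(r'',r)$ such that $\pi_n\ne0$ and $|M_n|\le C(T,r,r')$ on $|x|=1/\rho$.}
\end{equation}

For $z\in\D\setminus\{0\}$ put
\[
\zeta=1/z,\qquad \eta=\bar z,\qquad B_z(y)=|z|\,\frac{y-\zeta}{y-\eta}.
\]
Then $|B_z|=1$ on $\T$. A star will mark quantities computed from the functional $\Lambda^*=\Lambda(B_z\,\cdot)$.

\begin{lemma}\label{lem:flip}
There is $\varepsilon=\varepsilon(T,r,r')>0$ with the following property. Fix $n\ge2$ and $z\in\D\setminus\{0\}$. Suppose that $\mathcal G_n(T)$ occurs and that $Q_n$ has a zero $z_0$ with $|z_0|\le r'$ and $|z-z_0|\le\varepsilon$. Then, almost surely, there is $n^*\in\{n-1,n\}$ with
\[
N^*_{n^*}(r')\le N_n(r)-1\qquad\text{and}\qquad|\omega^*_{n^*}|\le2|\omega_n| .
\]
\end{lemma}

\begin{proof}
Constants in this proof depend on $T,r,r'$. For small $\varepsilon$ we have $1/(2T)\le|z|\le r''$. Both $A_n$ and $Q_nR_n$ vanish at $z_0$, so both are $O(\varepsilon)$ at $z$. By \eqref{eq:M}, $|M_n(\zeta)|\ge c/\varepsilon$. We define $n^*$ and two polynomials $\ell_1,\ell_2$ according to the size of $\widehat M_n(\eta)$. The error terms refer to the coefficients.

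\smallskip
\noindent\emph{Case I: $|\widehat M_n(\eta)|\le|M_n(\zeta)|^{1/2}$.} Put $n^*=n$ and
\[
\ell_1(y)=y-\eta-\frac{\widehat M_n(\eta)}{M_n(\zeta)}(y-\zeta)=y-\eta+O(\sqrt\varepsilon),\qquad
\ell_2=-\frac{\zeta-\eta}{M_n(\zeta)}=O(\varepsilon).
\]
\emph{Case II: $|\widehat M_n(\eta)|>|M_n(\zeta)|^{1/2}$.} Put $n^*=n-1$ and
\[
\ell_1=1,\qquad
\ell_2(y)=-\frac1{\zeta-\eta}\Big(\frac{y-\eta}{M_n(\zeta)}-\frac{y-\zeta}{\widehat M_n(\eta)}\Big)=O(\sqrt\varepsilon).
\]
In both cases let
\[
S=\pi_n\,(\ell_1+\ell_2M_n),\qquad \widehat S=C_n\,(\ell_1+\ell_2\widehat M_n).
\]
Then $S$ is a polynomial of degree at most $n^*+1$, and $\Lambda(Sp)=0$ for polynomials $p$ of degree at most $n^*-2$. Since $\ell_1,\ell_2$ have degree at most one, $\widehat S(x)=\Lambda(S(y)/(x-y))$. By the choice of $\ell_1$ and $\ell_2$ we have $S(\zeta)=0$ and $\widehat S(\eta)=0$.

Let $P=S/(y-\zeta)$. For a polynomial $p$ of degree less than $n^*$,
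\[
\Lambda^*(Pp)=|z|\,\Lambda\Big(S\,\frac{p(y)-p(\eta)}{y-\eta}\Big)-|z|\,p(\eta)\widehat S(\eta)=0 .
\]
So $P$ is a multiple of $\pi^*_{n^*}$. Take $\rho$ from \eqref{eq:circle}. On $|x|=1/\rho$ the function $S/\pi_n$ is within $O(\sqrt\varepsilon)$ of $x-\eta$ in Case I, and of $1$ in Case II. Thus $P\not\equiv0$, and by Rouch\'e's theorem $S$ has exactly $n^*+1-N_n(\rho)$ zeros in $|x|<1/\rho$. As $|\zeta|>1/\rho$, the same is true of $P$. Hence $N^*_{n^*}(\rho)=N_n(\rho)-1$, which gives the first claim.

Partial fractions and $\widehat S(\eta)=0$ give $\Lambda^*(P(y)/(x-y))=|z|\,\widehat S(x)/(x-\eta)$. Evaluating at $x=0$, we find
\[
|\omega^*_{n^*}|=|z|\,|\omega_n|\,\left|\frac{\ell_1(0)+\ell_2(0)M_n(0)}{\ell_1(0)+\ell_2(0)\widehat M_n(0)}\right| .
\]
Here $|\ell_1(0)|\ge c$ and $\ell_2(0)=O(\sqrt\varepsilon)$. So the last factor is at most $2$ when $\varepsilon$ is small.
\end{proof}

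\subsection{Discs without poles}

\begin{lemma}\label{lem:omega}
We have $\limsup_n\Prob(|\omega_n|\le n^{-1/8})>0$.
\end{lemma}

\begin{proof}
On polynomials of degree less than $2n$, the norm of $L^2(\Leb)$ agrees with that of the uniform measure on the $2n$-th roots of unity. So the covariance of $(\Lambda(y^j))_{0\le j\le2n-2}$ dominates that of the vector
\[
b_j=c\,n^{-1/2}\sum_{u^n=1}\xi_uu^j,
\]
where the $\xi_u$ are independent standard complex Gaussians. By Vandermonde's formula, $|\det(b_{i+j})|=c^nn^{n/2}\prod_u|\xi_u|$. The monotonicity in Lemma \ref{lem:convex} therefore gives
\[
\sum_{j<n}\E\log|h_j|=U_n(1)\ge\tfrac12\,n\log n-Cn .
\]
Hence $\E\log|h_n|\ge\frac14\log n$ for infinitely many $n$. By \eqref{eq:poly}, $\E(\log^+|h_n|)^2\le C\log^2n$. For those $n$ the Cauchy--Schwarz inequality gives $\Prob(|h_n|\ge n^{1/8})\ge c$. By \eqref{eq:reversal}, $|\omega_n|$ has the law of $1/|h_n|$.
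\end{proof}

\begin{proposition}\label{prop:hole}
For every $r<1$ there is $L$ such that
\[
\limsup_n\Prob\big(N_n(r)=0,\ |\omega_n|\le Ln^{-1/8}\big)>0 .
\]
\end{proposition}

\begin{proof}
Let $\mathcal E_n(r,K,L)=\{N_n(r)\le K,\ |\omega_n|\le Ln^{-1/8}\}$, and call $(r,K,L)$ attainable if $\limsup_n\Prob(\mathcal E_n(r,K,L))>0$. By Lemma \ref{lem:omega} and Theorem \ref{thm:poles}, for every $r<1$ some triple $(r,K,1)$ is attainable. So it suffices to show that if $(r,K,L)$ is attainable with $K\ge1$, then so is $(r',K-1,2L)$ for every $r'<r$.

Choose $T$ with $\limsup_n\Prob(\mathcal E_n(r,K,L)\cap\mathcal G_n(T))>0$. Take $\varepsilon$ from Lemma \ref{lem:flip}, and let $Z\subset\D\setminus\{0\}$ be a finite $\varepsilon$-net of $|z|\le r'$. Write $\mathcal E_n'=\mathcal E_n(r',K-1,2L)$.

Suppose that $\mathcal E_n(r,K,L)\cap\mathcal G_n(T)$ occurs. If $N_n(r')=0$, then $\mathcal E'_n$ occurs. Otherwise, by Lemma \ref{lem:flip}, there is $z\in Z$ such that $\Lambda(B_z\,\cdot)$ belongs to $\mathcal E_n'\cup\mathcal E_{n-1}'$. Each of these functionals has the law of $\Lambda$, by \eqref{eq:invariance}. Therefore
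\[
\Prob\big(\mathcal E_n(r,K,L)\cap\mathcal G_n(T)\big)\le(1+|Z|)\big(\Prob(\mathcal E_n')+\Prob(\mathcal E_{n-1}')\big).
\]
Since $Z$ does not depend on $n$, the claim follows.
\end{proof}

\subsection{A zero--one law}

We use the following classical fact, see \cite[Ch.~IV]{IR}. If a stationary Gaussian sequence has an absolutely continuous spectral measure whose density has an integrable logarithm, then the $\sigma$-fields $\mathcal T_K=\sigma(a_j:j>K)$ have trivial intersection.

\begin{proposition}\label{prop:01}
For every $r'<1$, almost surely $N_n(r')=0$ for infinitely many $n$.
\end{proposition}

\begin{proof}
Fix $r\in(r',1)$. Put
\[
\theta_n=(\log n)^{-2},\qquad s_n(x)=|\pi_n(x)|+|\beta_n\pi_{n-1}(x)|,\qquad \sigma_n=\max_{|x|\le\theta_n}s_n(x).
\]
By Corollary \ref{cor:tight} and \eqref{eq:poly}, with probability tending to $1$ the polynomial $Q_n$ has no zero in $|z|\le(\log n)^{-1/2}$ and $|Q_n|\le n^C$ on $\D$. Harnack's inequality then gives $|Q_n|\le2$ on $|z|\le\theta_n$, for large $n$. Apply this to the reversed sequences in degrees $n$ and $n-1$. By \eqref{eq:reversal}, with probability tending to $1$,
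\[
\sigma_n^2\le4(1+|M_n(0)|)^2|\pi_n(0)|^2=4(1+|M_n(0)|)^2\,|\gamma_n\omega_nh_n| .
\]
By Proposition \ref{prop:hole} and Corollary \ref{cor:tight}, there is thus a $T$ for which the events
\[
\mathcal H_n=\mathcal G_n(T)\cap\{N_n(r)=0\}\cap\{\sigma_n^2\le n^{-1/10}|h_n|\}
\]
satisfy $\limsup_n\Prob(\mathcal H_n)>0$. So $\mathcal H=\limsup_n\mathcal H_n$ has positive probability.

Take a sequence in $\mathcal H$ and change $a_1,\dots,a_K$ in any way that keeps all the $\tau_n$ non-zero. We claim that the new sequence has $N_n(r')=0$ infinitely often. The new functional is $\Lambda+\Lambda_0$, where $\Lambda_0(p)=\sum_{0\le j<K}c_jp_j$. Let $\varpi_n$ be its monic orthogonal polynomial of degree $n$. The Christoffel--Darboux kernel
\[
\mathcal K(x,y)=\beta_n\,\frac{\pi_n(x)\pi_{n-1}(y)-\pi_{n-1}(x)\pi_n(y)}{h_n\,(x-y)}
\]
reproduces polynomials of degree less than $n$ under $\Lambda$. Hence
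\[
\varpi_n(x)-\pi_n(x)=\Lambda\big(\varpi_n\,\mathcal K(x,\cdot)\big)=-\Lambda_0\big(\varpi_n\,\mathcal K(x,\cdot)\big).
\]
Write $\|p\|=\max_{|y|\le\theta_n/2}|p(y)|$. Cauchy's estimates give $|\Lambda_0(p)|\le C\theta_n^{-K}\|p\|$ for polynomials $p$, with $C$ depending on $\Lambda_0$. So for $|x|\ge\theta_n$,
\begin{equation}\label{eq:perturb}
|\varpi_n(x)-\pi_n(x)|\le C\theta_n^{-K-1}\,\|\varpi_n\|\,\frac{\sigma_n\,s_n(x)}{|h_n|}.
\end{equation}
Let $n$ be large and such that $\mathcal H_n$ occurs. Taking $|x|=\theta_n$ in \eqref{eq:perturb} and using the maximum principle, we get
\[
\|\varpi_n\|\le\sigma_n+C\theta_n^{-K-1}n^{-1/10}\|\varpi_n\|,
\]
so $\|\varpi_n\|\le2\sigma_n$. On the circle given by \eqref{eq:circle} we have $s_n\le C|\pi_n|$, and \eqref{eq:perturb} becomes
\[
|\varpi_n-\pi_n|\le C\theta_n^{-K-1}n^{-1/10}|\pi_n|<|\pi_n| .
\]
All zeros of $\pi_n$ lie inside this circle, so by Rouch\'e's theorem all zeros of $\varpi_n$ do too. This proves the claim.

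Let $\mathcal E$ be the event in the statement. The claim shows that $\Prob(\mathcal E\mid\mathcal T_K)=1$ almost surely on $\mathcal H$, for every $K$. By the backward martingale theorem, these conditional probabilities tend almost surely to the constant $\Prob(\mathcal E)$. Since $\Prob(\mathcal H)>0$, we conclude that $\Prob(\mathcal E)=1$.
\end{proof}

\subsection{Convergence of a subsequence}

\begin{theorem}[Baker--Gammel--Wills for Gaussian series]\label{thm:BGW}
Let $(a_j)$ have an absolutely continuous spectral measure with density bounded below by a positive constant. Then almost surely there are $n_1<n_2<\cdots$ such that $\mathfrak P_{n_k}\to f$ locally uniformly in $\D$. More precisely, for each $r<1$ and all large $k$,
\[
|f(z)-\mathfrak P_{n_k}(z)|\le n_k^{C(r)}\,|z|^{2n_k+1},\qquad|z|\le r .
\]
For each fixed $F\in H^2(\D)$, the same holds for $F+f$ and its diagonal approximants.
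\end{theorem}

\begin{proof}
By Proposition \ref{prop:01}, almost surely we can choose increasing $n_k$ with $N_{n_k}(1-1/k)=0$. By \eqref{eq:poly} and the Borel--Cantelli lemma, $|Q_n|\le n^C$ on $\D$ for all large $n$.

Fix $r<1$ and let $n=n_k$ be large. Then $C\log n-\log|Q_n|$ is harmonic and non-negative in $|z|<(1+r)/2$, and equals $C\log n$ at the origin. By Harnack's inequality, $|Q_n|\ge n^{-C(r)}$ on $|z|\le r$. Since $a_j=O(1+|j|)$, we also have $|\Lambda(y^n\pi_n/(1-zy))|\le n^{C}$ there. The estimate now follows from \eqref{eq:error}.

For the last statement, note that $(a_j)$ has the law of a sum of two independent sequences, one of which is a non-zero multiple of white noise. By the Cameron--Martin theorem, adding a square summable sequence gives an equivalent law.
\end{proof}

\section{Independent Gaussian data}\label{sec:white}

We now take $\mu=\Leb$ and $n\ge3$, and compute the expectation of $\log|Q_n|$. This will show that Theorems \ref{thm:poles} and \ref{thm:BGW} are sharp.

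For $0\le r\le1-1/n$ put
\[
\delta=1-r^2,\qquad \varphi(y)=\frac{\delta y}{1-ry},\qquad \psi(y)=\tilde\varphi(y)=\frac{\delta}{y-r}.
\]
Then $|\varphi|=|\psi|\le2$ on $\T$, and
\begin{equation}\label{eq:algebra}
\delta\,y\varphi'=\delta\varphi+r\varphi^2,\qquad \delta\,y\psi'=-\delta\psi-r\psi^2,\qquad \varphi\psi=\delta+r\varphi+r\psi .
\end{equation}
Call $k$ \emph{elementary} if it is a linear combination of $\varphi^j$ and $\psi^j$, $1\le j\le3$, with bounded coefficients. Constants may depend on this bound, but not on $r$ or $n$.

For a symmetric function $Y$ of $y_1,\dots,y_n$, write
\[
\langle Y\rangle_g=\frac{\Lambda^{\otimes n}\big(Y\Delta^2\prod_ig(y_i)\big)}{n!\,\tau_n[g]},\qquad S_k=\sum_{i=1}^nk(y_i).
\]
If $F(s)=\tau_n[ge^{sk}]$, then $F'/F=\langle S_k\rangle_{ge^{sk}}$ and $F''/F=\langle S_k^2\rangle_{ge^{sk}}$, by \eqref{eq:heine}.

We consider only weights with $c/n\le|g|\le C$ on $\T$. For these, Proposition \ref{prop:inv} and H\"older's inequality give
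\begin{equation}\label{eq:crude}
\E\big|\operatorname{tr}(H_n[g]^{-1}G)\big|^{5/4}\le n^{C}
\end{equation}
whenever the entries of $G$ are centered Gaussians with variances bounded by a power of $n$. This applies in particular to $\langle S_k\rangle_g=\operatorname{tr}(H_n[g]^{-1}H_n[gk])$.

\subsection{Logarithmic derivatives of the determinant}

\begin{lemma}\label{lem:deriv}
Let $k$ be elementary and $F(s)=\tau_n[ge^{sk}]$. Then, for $T\ge2$,
\[
\E|\langle S_k\rangle_g|\le C\log^3n,\qquad
\E\int_{|s|<1}\min\big(|F''/F|,T\big)\,d^2s\le C\log^4n\,\log T .
\]
\end{lemma}

\begin{proof}
Fix $s$ with $|s|=8$. Write $sk=k_++k_-$, where $k_+$ collects the powers of $\varphi$ and $k_-$ those of $\psi$. Let $\Pi$ be the orthogonal projection onto polynomials of degree less than $n$, and put $u_i=e^{k_+}y^i$ and $v_j=e^{k_-}y^j$. The coefficient matrices $L_+$ of $(\Pi u_i)_{i<n}$ and $L_-$ of $(\Pi v_j)_{j<n}$ are triangular with unit diagonal. Their inverses are the corresponding matrices for $e^{-k_\pm}$, and so have norm at most $C$. We have
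\[
H_n[ge^{sk}]=L_+H_n[g]L_-^T+E,\qquad
E_{ij}=\Lambda\big(g\,(u_i-\Pi u_i)\,v_j\big)+\Lambda\big(g\,(\Pi u_i)(v_j-\Pi v_j)\big).
\]
Let $b$ be a large constant. Truncating the exponential series approximates $e^{k_\pm}$ to within $n^{-b}$ on $\T$ by rational functions of degree $O(\log n)$. Substitute these in the factors $u_i-\Pi u_i$ and $v_j-\Pi v_j$. By Kronecker's theorem on Hankel matrices with rational symbols, the resulting factors span spaces of dimension $O(\log n)$. Thus $E=E_1+E_2$, where $E_1$ has rank $O(\log n)$, and the entries of $E_1$ and $E_2$ are Gaussians with variances at most $n^C$ and $n^{C-2b}$ respectively. With $Y=C\|H_n[g]^{-1}\|$, Weyl's inequalities for singular values give
\[
|F(s)/F(0)|\le\big(1+Y\|E_1\|+Y\|E_2\|\big)^{C\log n}\big(1+Y\|E_2\|\big)^n .
\]
By Proposition \ref{prop:inv} we have $\E\,Y\|E_1\|\le n^C$, and $\E\,Y\|E_2\|\le n^{-2}$ if $b$ is large. Using $\log(1+x)\le\sqrt x$ in the last factor, we see that $\log^+|F(s)/F(0)|$ has $L^2$ norm at most $C\log^2n$. By subharmonicity, the variable
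\[
L=1+\log\max_{|s|\le4}|F(s)/F(0)|
\]
satisfies $\E L^2\le C\log^4n$.

By Jensen's formula $F$ has $O(L)$ zeros $s_i$ in $|s|\le3$. By the Borel--Carath\'eodory inequality,
\[
\frac{F'}F(s)=\sum_i\frac1{s-s_i}+G(s),\qquad |G|+|G'|\le CL\quad\text{on }|s|\le1 .
\]
Hence $|F''/F|\le CL\big(L+\sum_i|s-s_i|^{-2}\big)$ there, and integration gives the second estimate.

For the first, suppose that $k$ is imaginary on $\T$. By \eqref{eq:invariance}, $F'(s)/F(s)$ has the same law for all real $s$. Therefore
\[
\E\min(|\langle S_k\rangle_g|,T)=\E\int_0^1\min(|F'/F|,T)\,ds\le C\log^2n\,\log T .
\]
Take for $T$ a large power of $n$, and bound the remaining part by \eqref{eq:crude}. A general $k$ is a linear combination of $k-\tilde k$ and $i(k+\tilde k)$, which are elementary and imaginary on $\T$.
\end{proof}

\subsection{Integration by parts}

For $\xi\in\cA$ let $\mathcal L_\xi p=\xi\,yp'+\frac12y\xi'p$. The adjoint of $\mathcal L_\xi$ for the inner product $(\cdot,\cdot)$ of $L^2(\Leb)$ is $\mathcal L_{\tilde\xi}$. Let $\mathcal X_\xi$ be the derivation, acting on smooth functions of finitely many variables $\Lambda(p)$, given by
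\[
\mathcal X_\xi\Lambda(p)=\Lambda(\mathcal L_\xi p),\qquad
\mathcal X_\xi\overline{\Lambda(p)}=-\overline{\Lambda(\mathcal L_{\tilde\xi}\,p)} .
\]
Put $D_\xi=\mathcal X_\xi\tau_n[g]/\tau_n[g]$. This is a trace of the form in \eqref{eq:crude}. Applying $\mathcal L_\xi$ in each variable in \eqref{eq:heine} gives the Virasoro identity
\begin{equation}\label{eq:virasoro}
D_\xi=\Big\langle\sum_{i,j=1}^n\frac{y_i\xi(y_i)-y_j\xi(y_j)}{y_i-y_j}+S_\kappa\Big\rangle_g,\qquad
\kappa=\xi\,\frac{yg'}g-\xi-\frac12y\xi' ,
\end{equation}
where the terms with $i=j$ are read as derivatives.

A \emph{test variable} $\chi$ is either the constant $1$ or a real, smooth, compactly supported function of finitely many $a_j$.

\begin{lemma}\label{lem:ibp}
For every test variable, $\big|\E\,\chi\,(D_\xi-\overline{D_{\tilde\xi}})\big|\le C\sqrt n\,\|\mathcal X_\xi\chi\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $\Psi$ be a smooth function of $\Lambda(p_1),\dots,\Lambda(p_l)$ whose derivatives have polynomial growth. Gaussian integration by parts gives
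\[
\E\,\mathcal X_\xi\Psi=\sum_{j,k}\big[(\mathcal L_\xi p_j,p_k)-(p_j,\mathcal L_{\tilde\xi}\,p_k)\big]\,\E\,\partial_j\bar\partial_k\Psi=0 .
\]
Take $\Psi=\chi\,\big(\log(|\tau_n[g]|^2+\varepsilon)-2U_n(g)\big)$ and let $\varepsilon\to0$. By dominated convergence,
\[
\E\,\chi\,(D_\xi-\overline{D_{\tilde\xi}})=-2\,\E\big[\mathcal X_\xi\chi\cdot(\log|\tau_n[g]|-U_n(g))\big].
\]
It remains to show that $\operatorname{Var}\log|\tau_n[g]|\le Cn$. By Carath\'eodory's convexity theorem, some measure with at most $4n$ atoms has the same moments as $|g|^2\Leb$ up to order $2n-2$. So $H_n[g]$ has the law of a sum of at most $4n$ fixed matrices of rank one, multiplied by independent standard complex Gaussians. The determinant is affine in each of these Gaussians. For such a Gaussian $Z$, the variance of $\log|u+vZ|$ is bounded uniformly in $(u,v)\ne(0,0)$. The Efron--Stein inequality \cite{Ste} completes the proof.
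\end{proof}

\begin{proposition}\label{prop:mean}
For $|z|\le1-1/n$,
\[
\Big|\E\log|Q_n(z)|+\tfrac14\log(1-|z|^2)\Big|\le\frac{C\log^5n}{(n(1-|z|))^{1/3}} .
\]
Moreover, for every test variable, $\E\,\chi\log|Q_n(z)|\to-\frac14\log(1-|z|^2)\,\E\chi$ locally uniformly in $\D$.
\end{proposition}

\begin{proof}
The rotation $a_j\mapsto e^{ij\theta}a_j$ preserves the law, and it preserves the bounds on $\chi$ and its gradient. So we may take $z=r_0\ge0$. Let $\varrho=(n(1-r_0))^{-1/3}$. For $0\le r\le r_0$ and complex $s,t$ with $|s|,|t|<\varrho$, let
\[
g=(1-ry)\,e^{s\varphi+t\psi}.
\]
We write $\mathbf E$ for the expectation combined with the uniform average over $s$ and $t$.

The double sum in \eqref{eq:virasoro} equals $2nS_\varphi+r\delta^{-1}S_\varphi^2$ for $\xi=\varphi$, and $-r\delta^{-1}S_\psi^2$ for $\xi=\psi$. By \eqref{eq:algebra},
\[
\delta\,yg'/g=-r\varphi+s(\delta\varphi+r\varphi^2)-t(\delta\psi+r\psi^2).
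\]
Using \eqref{eq:algebra} again, we see that $\delta\kappa$ is an elementary function plus a constant. The constant is $O(\varrho\delta)$ for $\xi=\varphi$, and $-r\delta+O(\varrho\delta)$ for $\xi=\psi$. Hence, with elementary $k_1,k_2$,
\begin{equation}\label{eq:ward}
\delta\,(D_\varphi-\overline{D_\psi})=2n\delta\Big(\langle S_\varphi\rangle_g+\frac r2+O(\varrho)\Big)+\langle S_{k_1}\rangle_g+\overline{\langle S_{k_2}\rangle_g}+W,
\end{equation}
where $W=r\langle S_\varphi^2\rangle_g+r\overline{\langle S_\psi^2\rangle_g}$.

By \eqref{eq:ward} and \eqref{eq:crude}, $\E|W|^{5/4}\le n^C$. Lemma \ref{lem:deriv}, applied in $s$ for fixed $t$ and in $t$ for fixed $s$, gives $\mathbf E\min(|W|,T)\le C\varrho^{-2}\log^4n\log T$. Taking for $T$ a large power of $n$, we get $\mathbf E|W|\le C\varrho^{-2}\log^5n$. Now multiply \eqref{eq:ward} by $\chi$ and use Lemmas \ref{lem:deriv} and \ref{lem:ibp}:
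\begin{equation}\label{eq:firstmoment}
\mathbf E\,\chi\langle S_\varphi\rangle_g=-\frac r2\,\E\chi+O\Big(\varrho+\frac{\log^5n}{\varrho^2n\delta}+\frac{\|\mathcal X_\varphi\chi\|_{L^2}}{\sqrt n}\Big).
\end{equation}

Let $J(r)=\mathbf E\,\chi\log|\tau_n[g]|$. The first estimate in Lemma \ref{lem:deriv} and Fubini's theorem allow us to integrate logarithmic derivatives under the expectation. Integrating from $(s,t)=(0,0)$ gives
\[
J(r)=\E\,\chi\log|\tau_n[1-ry]|+O(\varrho\log^3n).
\]
Since $\delta\,\partial_r\log g=-\varphi+s(\varphi^2-2r\varphi)+t(\psi^2-2r\psi)$, we also have
\[
J(r_0)-J(0)=\int_0^{r_0}\Big(-\operatorname{Re}\mathbf E\,\chi\langle S_\varphi\rangle_g+O(\varrho\log^3n)\Big)\frac{dr}{1-r^2}.
\]
Insert \eqref{eq:firstmoment}. The main term is $-\frac14\log(1-r_0^2)\,\E\chi$. The error containing $\mathcal X_\varphi\chi$ vanishes for $\chi=1$, and is $O(n^{-1/2})$ for fixed $\chi$ when $r_0$ stays away from $1$. The other errors add up to
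\[
O\Big(\varrho\log^4n+\frac{\log^5n}{\varrho^2n(1-r_0)}\Big)=O(\varrho\log^5n). \qedhere
\]
\end{proof}

\subsection{Lorentzian tails and recurrence of poles}

\begin{theorem}\label{thm:white}
Let the $a_j$ be independent standard complex Gaussians.
\begin{enumerate}
\item If $r>0$ and $n(1-r)\ge\log^{15}n$, then
\[
\Big|\E N_n(r)-\frac{r^2}{2(1-r^2)}\Big|\le\frac C{1-r}\Big(\frac{\log^{15}n}{n(1-r)}\Big)^{1/6}.
\]
In particular, for $\log^{15}n\ll t\ll n$, the expected fraction of the poles with $\big|\log|z|\big|\ge t/n$ is $(1+o(1))/(2t)$.
\item Fix an infinite set $I\subset\mathbb N$. Almost surely, every non-empty open subset of $\D$ contains a pole of $\mathfrak P_n$ for infinitely many $n\in I$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $u(r)=\E\log|Q_n(r)|$. By rotation invariance and Jensen's formula, $u(r)=\int_0^r\E N_n(\rho)\,d\rho/\rho$. So for small $h>0$,
\[
\frac{u(r)-u(re^{-h})}h\le\E N_n(r)\le\frac{u(re^h)-u(r)}h .
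\]
Put $\theta=(n(1-r))^{-1/3}\log^5n\le1$ and $h=\sqrt\theta\,(1-r)/4$. By Proposition \ref{prop:mean}, both bounds equal
\[
\frac{r^2}{2(1-r^2)}+O\Big(\frac h{(1-r)^2}+\frac\theta h\Big),
\]
which is the stated estimate. The claim about the fraction follows from the symmetry $z\mapsto1/\bar z$.

(2) Let $v\ge0$ be smooth, compactly supported in $\D$ and not identically zero. Set
\[
Z_n=\sum_{Q_n(z)=0}v(z)=\frac1{2\pi}\int\nabla^2v(z)\,\log|Q_n(z)|\,d^2z .
\]
By Proposition \ref{prop:mean}, for every test variable $\chi$,
\[
\E\,\chi Z_n\longrightarrow c_v\,\E\chi,\qquad c_v=\frac1{2\pi}\int\frac{v(z)}{(1-|z|^2)^2}\,d^2z>0 .
\]
Test variables are dense in the real space $L^2(\Prob)$, and $(Z_n)$ is bounded in this space by Theorem \ref{thm:poles}(1). So $Z_n$ converges weakly to the constant $c_v$. If $Z_n=0$ on an event $\mathcal E$ for all $n\in I$ beyond some $n_0$, then $c_v\Prob(\mathcal E)=0$. Hence almost surely $Z_n>0$ for infinitely many $n\in I$. Apply this to one function $v$ supported in each disc of a countable basis for the topology of $\D$.
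\end{proof}

Thus, for white noise, one must pass to a subsequence in Theorem \ref{thm:BGW}, and the subsequence must depend on the realization.

\appendix

\section{Invertibility of Gaussian Hankel matrices}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:inv}]
Let $b=(\Lambda(gy^j))_{0\le j\le2n-2}$, whose covariance is at least $\sigma^2I$. Put $H=(b_{i+j})$, $\mathcal D(b)=\det H$ and
\[
\mathcal K(x,y)=\sum_{i,j}(H^{-1})_{ij}\,x^iy^j .
\]
Since $H^{-1}$ is symmetric, the second derivative
\[
\partial_k\partial_l\log\mathcal D=-\operatorname{tr}\big(H^{-1}(\partial_kH)H^{-1}(\partial_lH)\big)
\]
is the coefficient of $x^ky^l$ in $-\mathcal K^2$. By Parseval's identity,
\begin{equation}\label{eq:HS}
\|H^{-1}\|_{\rm HS}^2=\int_{\T^2}|\mathcal K^2|\,d\Leb^{\otimes2}\le\sum_{k,l}|\partial_k\partial_l\log\mathcal D| .
\end{equation}

Let $v\in\C^{2n-1}$ be a unit vector. In law $b=b'+\sigma Zv$, where $Z$ is a standard complex Gaussian independent of $b'$. Given $b'$, the polynomial $t\mapsto\mathcal D(b'+tv)$ is almost surely non-zero and has at most $n$ roots $t_i$. Thus
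\[
\partial_v^2\log\mathcal D(b)=-\sum_i(\sigma Z-t_i)^{-2}.
\]
As $\sup_t\E|Z-t|^{-3/2}<\infty$, we get $\E|\partial_v^2\log\mathcal D|^{3/4}\le Cn\sigma^{-3/2}$. By polarization, the same bound holds for each $\partial_k\partial_l\log\mathcal D$. Raise \eqref{eq:HS} to the power $3/4$ and sum over the fewer than $4n^2$ pairs $(k,l)$.
\end{proof}

\end{document}
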